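# A strict adjunction inequality and the minimal genus in circle bundles over 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kronheimer, Friedl–Vidussi and Nagel bounded the complexity of a surface in a circle bundle over a 3-manifold from below by the absolute value of its self-intersection plus the Thurston norm. Friedl and Vidussi asked whether this bound is always attained. We show that it is not. For a family of irreducible 3-manifolds N we determine exactly which classes in S¹×N attain it. It fails on an open cone, by a genus bound stronger than every adjunction inequality in every finite cover. We also find the largest possible error for hyperbolic N, and prove that the bound is asymptotically attained in finite covers.

## 1. Introduction

Manifolds and surfaces are smooth and oriented. For a closed surface Σ, let χ₋(Σ) be the sum of max(0, −χ) over its components. For a class α ∈ H₂(M) in a closed 4-manifold, let x(α) be the least χ₋ of an embedded representative. The same definition in dimension three gives the Thurston norm ‖·‖.

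Call a closed irreducible 3-manifold N *admissible* if it is not Seifert fibred and is not covered by a torus bundle. For every circle bundle p: M → N over an admissible manifold,

$$\delta(\alpha):=x(\alpha)-|\alpha\cdot\alpha|-\|p_*\alpha\|\ \ge\ 0. \tag{1}$$

Kronheimer [K2] proved this for S¹×N when the Thurston norm is not identically zero. Friedl and Vidussi [FV] proved it for all but finitely many bundles over N when π₁N is virtually RFRS. The general statement is due to Nagel [Na].

Friedl and Vidussi showed that the bound is attained when the Alexander polynomial of N has nonzero specialization at p₊α := $p_*\alpha$. They asked whether δ always vanishes [FV, Question 4.3], and pointed out that their construction can fail when norm-minimizing surfaces are disconnected. They also asked whether x(α) − |α·α| is a seminorm and, following Kronheimer [K1, Question 7.8], whether it is multiplicative under finite covers. To my knowledge, no class with δ > 0 was known.

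Our main result is the following.

**Theorem A.** *For every n ≥ 2 there is an admissible 3-manifold N with H₁(N) ≅ ℤⁿ and the following properties. Disjoint tori T₁, …, Tₙ form a basis of H₂(N). Let vᵢ = [S¹×cᵢ] be the dual classes in S¹×N, so that [Tᵢ]·vⱼ is 1 for i = j and 0 otherwise. Then for*

$$\alpha=\sum_i\big(a_i[T_i]+b_iv_i\big)$$

*we have δ(α) = 0 if the numbers aᵢbᵢ are all ≥ 0 or all ≤ 0, and δ(α) ≥ 2 otherwise.*

So (1) is sharp only on a set of classes of density 2¹⁻ⁿ, and its failure persists under taking multiples. For n = 2, a₁ = a₂ = 1 and b₁b₂ < 0, Lemma 2.1 gives the exact value x(α) = |α·α| + 2.

No adjunction inequality χ₋(Σ) ≥ |Σ·Σ| + |κ·Σ| detects this, even in a finite cover. The pullback of α is a sum of classes of square-zero tori, so any such κ vanishes on it.

For hyperbolic manifolds we find the worst possible error.

**Theorem B.** *If N is closed hyperbolic and $p_*\alpha\ne0$, then $\delta(\alpha)\le\|p_*\alpha\|-2$. For every n ≥ 2 there are a closed hyperbolic N and a class α ∈ H₂(S¹×N) with α·α = 0, $\|p_*\alpha\|=2n$ and δ(α) = 2n − 2.*

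The conjectured formula is nevertheless asymptotically correct, with no hypothesis on the Alexander polynomial or the Euler class.

**Theorem C.** *Let N be admissible.*

1. *Let πⱼ: Mⱼ → M be induced by a nested sequence of finite-index normal subgroups of π₁N with trivial intersection. Then $x(\pi_j^*\alpha)/\deg\pi_j\to|\alpha\cdot\alpha|+\|p_*\alpha\|$ for every α.*
2. *Let πₖ be the k-fold self-cover of S¹×N that unwraps the circle. Then $\delta(\pi_k^*\alpha)=O(\sqrt k)$ for every α.*

**Corollary.** *There is a hyperbolic N such that, on S¹×N, the function x(α) − |α·α| violates the triangle inequality and x is not multiplicative under finite covers.*

Indeed, write the class of Theorem B as σ + [S¹×c] with σ ∈ H₂(N). The function takes the values ‖σ‖ and 0 on the two summands, and a value greater than ‖σ‖ on their sum. Multiplicativity would give $\delta(\pi_k^*\alpha)=k\delta(\alpha)$, contradicting Theorem C(2).

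I do not know whether δ is bounded on a fixed M, or whether it can be positive on an open cone when N is hyperbolic.

**Idea of the proof of Theorem A.** The manifold N is a modification of a connected sum of flat 3-manifolds. Unwrapping the i-th summand turns a surface in S¹×N into a cobordism ending at a large knot. After normalization, the invariant −Υ(2θ)/2θ of this knot is (1−θ)aᵢbᵢ. At θ = 0 this recovers (1). When aᵢbᵢ < 0, taking θ > 0 improves the estimate.

We show that for a surface with ℓ periods in the circle direction, one may use θ ≈ 1/log ℓ on one summand and θ = 0 on the others. The gain, of order ℓ/log ℓ, exceeds the bounded error from the ends.

Unwrapping the circle goes back to [K2]. Comparing link cobordism maps up to powers of a variable is in the spirit of [JZ, JMZ]. Invertible cobordisms built from doubly slice knots appear in [AR].

## 2. Upper bounds

Let N be admissible and put $\sigma=p_*\alpha$. If σ = 0, the Gysin sequence shows that α is represented by vertical tori, so δ(α) = 0. Assume σ ≠ 0.

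**Lemma 2.1.** *Suppose σ is represented by a surface S ⊂ N with s components, none a sphere. Then x(α) ≤ |α·α| + χ₋(S) + 2(s−1).*

*Proof.* We tube as in [MP]. Consider the directed graph dual to S. If a vertex has two outgoing or two incoming edges, tube the corresponding components together inside that complementary region. After at most s−1 steps the graph is a directed path or a directed cycle. It is not a path, since σ ≠ 0. So the remaining d components are all homologous. The least complex one, F, satisfies d[F] = σ and dχ₋(F) ≤ χ₋(S) + 2(s−1).

Now follow [FV, Lemmas 4.1 and 4.2]. The Euler class vanishes on σ, so F lifts to M. By the Gysin sequence, α is represented by d parallel lifts together with p⁻¹(c), for some link c. Since F is connected, we can choose c so that all its intersections with F have the same sign. There are then |α·α|/2 double points, and resolving each adds 2 to χ₋. ∎

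From now on S is a norm-minimizing representative of σ with no null-homologous components. Its components S₁, …, Sₛ are incompressible and have positive genus. If N is hyperbolic, none is a torus, so 2s ≤ ‖σ‖. This proves the first assertion of Theorem B.

*Proof of Theorem C.* (1) The number of components over Sᵢ, divided by deg πⱼ, is the reciprocal of the order of the image of π₁Sᵢ in the deck group. This tends to zero, because π₁Sᵢ is an infinite subgroup of π₁N. Lemma 2.1 now gives the upper bound. The lower bound is (1) in the cover, together with multiplicativity of the Thurston norm [Ga].

(2) Write α = σ + [Q] with Q = S¹×c. Then $\pi_k^*\alpha=k\sigma+[Q]$. Choose maps uᵢ: Sᵢ → S¹ that are surjective on π₁. The surface

$$\{(y,w)\in S_i\times D^2:(2w)^m=u_i(y)\}$$

is a connected m-fold cover of Sᵢ, embedded in a tubular neighbourhood of Sᵢ in S¹×N. Tubing these together gives a connected surface Fₘ in the class mσ with χ₋(Fₘ) ≤ m‖σ‖ + 2s.

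Take m = ⌊√k⌋, and place Fₘ and Fₘ₊₁ near different slices pt×N. They meet Q in O(m) points. Tube Q along arcs in these two surfaces to remove pairs of intersections of opposite sign. This costs O(m).

Write k = im + j(m+1) with i, j ≥ 0. Take i parallel copies of Fₘ, j parallel copies of Fₘ₊₁ and the new Q. All double points have the same sign, and resolving them gives $\delta(\pi_k^*\alpha)\le 2s(i+j)+O(m)=O(\sqrt k)$. ∎

## 3. The hyperbolic examples

We use Myers's theorem [My]. In a compact connected 3-manifold with no spherical boundary components, every knot is homotopic to one whose exterior is *excellent*. This implies that the exterior is irreducible, is boundary-irreducible, and contains no essential annuli or tori.

Let N′ be the 0-surgery on a fibred knot of genus two. It is aspherical, and H₂(N′) ≅ ℤ is generated by the fibre, which has norm 2. In #ⁿN′ take one fibre Sᵢ in each summand. In the manifold cut open along the Sᵢ, choose a null-homotopic knot J with excellent exterior.

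The exterior of J in #ⁿN′ is again excellent, since it is obtained by gluing closed boundary surfaces of genus two. By Thurston's hyperbolization and Dehn surgery theorems, 1/k-surgery on J gives a hyperbolic manifold N for large k. We have H₁(N) ≅ ℤⁿ, and the Sᵢ form a basis of H₂(N). Since J is null-homotopic, the collapsing map on its exterior extends to a map f: N → ⋁ⁿN′.

Write (a,b) for the class Σ(aᵢ[Sᵢ] + bᵢvᵢ) in S¹×N, where the vᵢ are the dual vertical classes.

**Lemma 3.1.** *A connected surface C in the class (a,b) has genus at least $\sum_{a_i\ne0}(|a_i|+1)$. If equality holds, then bᵢ = 0 whenever aᵢ = 0.*

*Proof.* Model the wedge by joining each copy of N′ to a central point by an arc. Make C → ⋁N′ transverse to the midpoints of the arcs, cut along their preimages, and cap off with discs. For each i this gives a closed surface Cᵢ → N′ representing aᵢ times the fibre. The total genus of all the Cᵢ is at most g(C).

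By Gabai's theorem that singular surfaces obey the Thurston norm bound [Ga, Corollary 6.18], χ₋(Cᵢ) ≥ 2|aᵢ|. So Cᵢ has total genus at least |aᵢ| + 1 when aᵢ ≠ 0.

If equality holds, H₁(C) is carried by the pieces with aᵢ ≠ 0. For any other i, the class ψᵢ ∈ H¹(N) dual to Sᵢ vanishes on C. Hence bᵢ = ±⟨dt ∪ ψᵢ, C⟩ = 0. ∎

*Proof of Theorem B.* Let **1** = (1, …, 1), let k = (2n, …, 2n, −2n(n−1)), and put α = (**1**, k). Then α·α = 0. For every proper nonempty subset A ⊂ {1, …, n}, the sum $k(A)=\sum_{i\in A}k_i$ satisfies |k(A)| ≥ 2n.

Let Σ represent α. For a component C in the class (a,b), let π(C) be the number of positive entries of a. These numbers sum to at least n. So if χ₋(C) ≥ 4π(C) for every C, then χ₋(Σ) ≥ 4n.

Otherwise some component has π(C) > 0 and g(C) ≤ 2π(C). By Lemma 3.1, a is the indicator vector of a nonempty set A, and b is supported in A. If A is the whole set, then χ₋(C) = 4n − 2.

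If A is proper, use that C is disjoint from the other components. The equation C·α = C·C reads k(A) + b(A) = 2b(A). Thus C·C = 2k(A), and (1) gives χ₋(C) ≥ 4n.

Hence x(α) ≥ 4n − 2. Section 2 gives $x(\alpha)\le2\|p_*\alpha\|-2$, and $\|p_*\alpha\|\le2n$. All these inequalities are therefore equalities. ∎

## 4. The manifolds of Theorem A

Let B be the 0-surgery on a trefoil. It is a torus bundle with monodromy of order six and H₁(B) = ℤ. Thus Y = S¹×B is six-fold covered by T⁴.

Let Z₁, …, Zₙ ⊂ S³ be tubular neighbourhoods of the components of an unlink, and let P₀ be their exterior. Fix a small ball D∞ in the interior of P₀. Put

$$N_0=P_0\cup\bigcup_i(Z_i\#B)\ \cong\ \#^nB.$$

Let Tᵢ be a fibre in the i-th copy of B, disjoint from the summing ball.

Cutting N₀ along all the Tᵢ and ∂Zᵢ gives n+1 pieces. In each, choose a knot with excellent exterior that misses D∞.

Choose a nontrivial *superslice* knot, that is, a knot bounding a disc in B⁴ whose double is an unknotted 2-sphere. Such knots exist [GS; LM, §4]. Let E be its exterior. Replace a tubular neighbourhood of each of the n+1 knots by E, gluing the longitude of E to the meridian of the removed solid torus. Call the result N, and let P ⊂ N be the part obtained from P₀.

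The manifold N is a union of irreducible pieces along incompressible tori, and some pieces are hyperbolic. So N is admissible. It has the homology of N₀. The Tᵢ form a basis of H₂(N), so the Thurston norm vanishes.

Choose disjoint curves cᵢ meeting Tᵢ once and missing the other tori. Resolving parallel copies of the Tᵢ and S¹×cᵢ gives x(α) ≤ 2Σ|aᵢbᵢ|. Since α·α = 2Σaᵢbᵢ, this and (1) prove the equality case of Theorem A. The rest follows from the next statement.

**Theorem 4.1.** *For either orientation of S¹×N, if aᵢbᵢ < 0 for some i, then x(α) > α·α.*

If both signs occur among the aᵢbᵢ, apply this to both orientations to get x(α) > |α·α|. Both sides are even, so δ(α) ≥ 2.

**Two cobordisms.** The exterior of the superslicing disc is a retract of the exterior S¹×B³ of its double, so it has fundamental group ℤ. View it as a cobordism relative to the boundary from a solid torus to E. Its double along E is S¹×B³. This is the product cobordism relative to its entire boundary, because every diffeomorphism of S¹×S² extends over S¹×B³.

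Inserting these cobordisms gives a cobordism W₋ from N₀ to N, and its reverse W₊ from N to N₀. They are products away from the modified solid tori. They admit retractions q: W± → N₀ that agree on N. Write $W_\pm^P$ for the parts over P₀. Then:

**(W1)** W₋ ∪ ([0,ℓ]×N) ∪ W₊ ≅ I×N₀, relative to the ends and to the product region. Under this identification q is homotopic to the projection, relative to the same set.

**(W2)** The maps q: W± → N₀ and $q:W_\pm^P\to P_0$ induce isomorphisms on π₁, by van Kampen's theorem.

Finally, fix a sphere Π ⊂ P₀ that bisects D∞ and separates Z₁, …, Zₙ₋₁ (on the *left*) from Zₙ (on the *right*).

## 5. Liftable cobordism maps

### 5.1 Link Floer homology

A *decorated* link or surface is divided into a w-region and a z-region, with every component meeting both. On a link, each arc of the decoration carries one basepoint.

Let 𝔽 = ℤ/2 and R₀ = 𝔽[U,V]. Let 𝒞(L) be the link Floer complex, with the variable U for all w-basepoints and V for all z-basepoints. It is free and finitely generated over R₀. For a null-homologous link and a torsion spinᶜ structure it is bigraded, with U and V of bidegrees (−2,0) and (0,−2). A hat denotes reduction modulo U. We use four facts.

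**(F1)** Decorated link cobordisms, possibly with empty or disconnected ends, induce chain maps. Up to homotopy these are diffeomorphism invariants and satisfy the composition law [Z1, Theorems A and B]. They are homogeneous when the ends are bigraded. In I×S³ the bidegree is $(\chi(\Sigma_w)-k,\ \chi(\Sigma_z)-k)$, where 2k is the total number of w-arcs in the boundary [Z2, Theorem 1.4].

**(F2)** After setting V = 1, the map depends on the surface only through the isotopy class of a ribbon graph forming a skeleton of the w-region [Z1, Theorem C].

**(F3)** For L ⊂ S³, the homology of 𝒞(L)[V⁻¹] has no U-torsion. Indeed, setting V = 1 gives the multi-pointed CF⁻(S³), whose homology is free over 𝔽[U]; see [OS2].

**(F4)** For a connected sum of links along doubly based components, the pair-of-pants cobordism, divided into two hexagons, induces a homotopy equivalence 𝒞(L) ⊗ 𝒞(L′) → 𝒞(L#L′) [Z3, Proposition 5.1].

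From now on, links in S³ avoid D∞ and cobordisms avoid I×D∞. Fix a doubly based unknot O ⊂ D∞ whose w-arc and z-arc each cross Π once. Put

$$\mathcal A(L)=\mathcal C(L\sqcup O),$$

and add I×O to every cobordism.

Write L = (L₋|L₊) if L misses Π and has left and right parts L₋ and L₊. We call such a link *split*. By (F4),

$$\mathcal A(L_-)\otimes\mathcal A(L_+)\simeq\mathcal A(L). \tag{2}$$

Turned around, the cobordism inducing (2) is a 3-handle attached along Π, containing a band that splits O. It commutes with cobordisms supported on one side of Π, so (2) is natural for these. Two such handles along parallel spheres also commute, so (2) is associative.

For a knot K and 0 < θ ≤ ½, put

$$\varphi_\theta(K)=-\Upsilon_K(2\theta)/2\theta,\qquad \varphi_0=\tau.$$

These invariants are additive, change sign under mirroring, and change by at most g across a cobordism of genus g [OS1, OSS]. We use two more facts.

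First, by the description of Υ in [Li], $\varphi_\theta(K)\le t$ whenever 𝒞(K)[U⁻¹,V⁻¹] contains a homologically nontrivial cycle of bidegree (0,0) all of whose monomials UⁱVʲ**x** satisfy

$$(1-\theta)i+\theta j\ge-\theta t. \tag{3}$$

Second, [OSS, Proposition 6.3] gives $\Upsilon_{T(k,k+1)}(2\theta)=-i(i+1)-k(k-1-2i)\theta$ with i = ⌊kθ⌋. Hence, also for θ = 0,

$$\varphi_\theta(T(k,k+1))=\tfrac12(1-\theta)k^2+O(k). \tag{4}$$

### 5.2 Liftability

For an integer r ≥ 0, let Rᵣ = 𝔽[u,V] ⊂ R₀[V⁻¹], where u = U/Vʳ. For a split link define

$$\mathcal J_r(L_-|L_+)=\widehat{\mathcal A}(L_-)\otimes_{\mathbb F[V]}\big(\mathcal A(L_+)\otimes_{R_0}R_r\big).$$

Thus U is set to 0 on the left and to uVʳ on the right. By (2), $\mathcal J_r(L)/u\simeq\widehat{\mathcal A}(L)$.

**Definition.** Let L and L′ be split. A homogeneous chain map $\widehat{\mathcal A}(L)\to\widehat{\mathcal A}(L')$ is *r-liftable* if, up to homotopy, it is the reduction modulo u of a homogeneous Rᵣ-linear chain map 𝒥ᵣ(L) → 𝒥ᵣ(L′). A cobordism is r-liftable if its map is.

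**Lemma 5.1.**

1. *An r-liftable map is r′-liftable for all r′ ≥ r. Composites of r-liftable maps, and their multiples by V, are r-liftable.*
2. *If VᵈF is r-liftable, then F is (r+d)-liftable.*
3. *A cobordism supported on one side of Π is 0-liftable.*
4. *Let Λ be a decorated link in a thin collar of Π that is free of other components. Moving Λ across Π from left to right is r-liftable for some r depending only on Λ.*

*Proof.* Part 1 follows from Rᵣ ⊂ Rᵣ′, and part 3 from the naturality of (2).

For part 2, the modules are free, so homotopies lift. We may therefore take the lift to be VᵈF + uψ. Over $R_{r+d}$ we have u = Vᵈu′, so this equals Vᵈ(F + u′ψ). Then F + u′ψ is a chain map lifting F.

For part 4, by associativity of (2) it suffices to find a homogeneous chain map

$$\widehat{\mathcal A}(\Lambda)\otimes_{\mathbb F[V]} R_r\to\mathcal A(\Lambda)\otimes_{R_0} R_r$$

that reduces to the identity. We can then tensor it with the identity on the other factors.

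Invert V. Over the graded field 𝔽[V,V⁻¹], the complex $\widehat{\mathcal A}(\Lambda)[V^{-1}]$ has a homogeneous basis consisting of cycles hⱼ and pairs yⱼ, ∂yⱼ. By (F3), each hⱼ lifts to a cycle of 𝒜(Λ)[V⁻¹]. Lift yⱼ to any homogeneous element, and lift ∂yⱼ to its boundary. This gives a chain map 1 + Uψ. The matrix ψ has finitely many entries, so the map is defined over Rᵣ for large r. ∎

**Lemma 5.2.** *Let a connected cobordism of genus g run from a knot K₀ on the left to a knot K₁ on the right. Suppose its w-region is a disc meeting each knot in one arc. If it is r-liftable with r ≥ 1, then*

$$\varphi_\theta(K_1)\le\tau(K_0)+g\qquad\text{for }\theta=\frac1{r+1}.$$

*Proof.* By (F1) the map has bidegree (0,−2g). By (F2) it is a homotopy equivalence when V = 1, because its skeleton consists of two arcs isotopic to product arcs.

By (F4), 𝒜(K) is the sum of two copies of 𝒞(K), shifted by ±(½,½). Take the component of the lift between the two upper copies. It is a chain map

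$$F:\widehat{\mathcal C}(K_0)\otimes R_r\to\mathcal C(K_1)\otimes R_r.$$

Since the first grading is preserved, F is still an isomorphism on homology when u = 0 and V = 1.

By the definition of τ, the complex $\widehat{\mathcal C}(K_0)$ has a cycle ξ of bidegree (0, −2τ(K₀)) that is nontrivial when V = 1. Put t = τ(K₀) + g. Then V⁻ᵗF(ξ) is a cycle of bidegree (0,0). It is nontrivial modulo U, so by (F3) it remains nontrivial after inverting U.

Every monomial UⁱVʲ of Rᵣ has j ≥ −ri, which says (1−θ)i + θj ≥ 0. So V⁻ᵗF(ξ) satisfies (3). ∎

The next lemma gives a constant that does not depend on the rest of the cobordism.

**Lemma 5.3.** *Let X be a compact connected 4-manifold with connected boundary. Let ℱ and ℱ′ be decorated surfaces in X with the same nonempty boundary, null-homologous in ∂X. Suppose their w-regions have isotopic ribbon skeleta, and put χ(ℱ) − χ(ℱ′) = 2h.*

*There is a constant d₀ with the following property. Embed X in the interior of I×S³, and extend ℱ and ℱ′ by the same decorated surface outside X. Then the resulting maps modulo U satisfy*

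$$V^dF'\simeq V^{d+h}F\qquad\text{for all }d\ge d_0 .$$

*Proof.* The spinᶜ structure induced on X has c₁ = 0, so it is one of finitely many. For each, ℱ and ℱ′ define homogeneous cycles ξ and ξ′ in the complex $\widehat{\mathcal C}$ of their common boundary link.

By (F2), these cycles are homologous when V = 1. By homogeneity, Vⁱξ′ and Vʲξ are homologous for some i, j ≥ 0. These exponents can be bounded in terms of X, ℱ and ℱ′ alone.

The composition law gives F ≃ Ψ(ξ ⊗ –) and F′ ≃ Ψ(ξ′ ⊗ –), where Ψ is the map of the complement of X. So VⁱF′ ≃ VʲF. By (F1), VⁱF′ and $V^{i+h}F$ have the same bidegree. Hence either j = i + h, or both VⁱF′ and VʲF are null-homotopic. The conclusion follows in both cases. ∎

## 6. The logarithmic estimate

A *block* is a decorated, properly embedded surface in one of $W_-^P$, I×P, $W_+^P$. It meets the two ends in *end tangles* and meets I×∂P₀ in a *side tangle*. We require that its w-region be a union of discs missing the corners, and that it meet every component of these tangles.

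Fix a finite set ℬ of blocks. Consider a composable word

$$G=\mathsf t_\ell\,\mathsf f_\ell\cdots\mathsf f_1\,\mathsf s_0$$

in ℬ, read from right to left. Here 𝗌₀ lies in $W_-^P$, each 𝖿ⱼ lies in I×P, and $\mathsf t_\ell$ lies in $W_+^P$. The first and last end tangles are required to be empty. By (W1), G is a surface in I×P₀. Its boundary consists of closed links Lᵢ ⊂ I×∂Zᵢ.

We turn G into a link cobordism in I×S³ by storing its side boundary in collars inside the Zᵢ. At time t, place at depth y in the collar of Zᵢ

- the slice of Lᵢ at time t + y, if i < n;
- the slice of Lₙ at time t − y, if i = n.

So the left solid tori feed out their links, and the right solid torus takes its link in. The result is a cobordism from L₁ ⊔ … ⊔ Lₙ₋₁ to Lₙ, where Lᵢ is now a link in Zᵢ ⊂ S³. We also allow arbitrary stationary links, called *spectators*, deeper inside the Zᵢ.

**Proposition 6.1.** *This cobordism is r-liftable for some r ≤ C(1 + log ℓ), where C depends only on ℬ.*

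*Proof.* Let κⱼ ⊂ P be the outgoing tangle of 𝖿ⱼ, and let κ₀ be that of 𝗌₀. Only finitely many decorated tangles occur in this way.

**Step 1: cutting a word.** Each such tangle κ meets each ∂Zᵢ algebraically zero times, because Lᵢ is closed. So q(κ) is homologous, relative to its endpoints, to a tangle κ′ ⊂ P₀ missing Π. By (W2), there are connected surfaces

$$\mathsf t_\kappa\subset W_+^P\ \text{ from }\kappa\text{ to }\kappa',\qquad \mathsf s_\kappa\subset W_-^P\ \text{ from }\kappa'\text{ to }\kappa,$$

with vertical side tangles. If κ is empty, take all of these to be empty. Vertical side tangles merely lengthen the strands stored in the collars, and we suppress this reparametrization.

Decorate $\mathsf e_\kappa=\mathsf s_\kappa\mathsf t_\kappa$ by disjoint w-strips, one joining each w-arc of the incoming κ to the same arc of the outgoing κ. Arrange that q maps the core of each strip to a null-homotopic loop. Both conditions can be met by routing each strip over its own new 1-handle, attached to the surface along a suitable arc. Then isotope the strips within $\mathsf e_\kappa$ so that they cross every component of κ′. Make these choices once for each κ.

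Write $\mathsf e_j=\mathsf e_{\kappa_j}$. For 0 < j < ℓ, write $\mathsf s_j=\mathsf s_{\kappa_j}$ and $\mathsf t_j=\mathsf t_{\kappa_j}$. For i < j put

$$G_{ij}=\mathsf t_j\,\mathsf f_j\cdots\mathsf f_{i+1}\,\mathsf s_i .$$

Together with the stored links and spectators, $G_{ij}$ is a cobordism in I×S³ between split links. We have $G_{0\ell}=G$. We use the same symbols for the maps modulo U.

**Step 2: words of length one.** Only finitely many surfaces $G_{j-1,j}\subset I\times P_0$ occur. In general position, each meets I×Π in a closed link Λ. Isotope the decoration, relative to the boundary, so that it decorates every component of Λ.

Now delay everything to the right of Π. That is, apply (t,y) ↦ (t + ρ(y), y), where ρ rises from zero to a large constant across a thin collar of Π. The cobordism then factors into three parts. A cobordism on the left deposits Λ in the collar, then Λ moves across Π, and then a cobordism on the right absorbs it.

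By Lemma 5.1, $G_{j-1,j}$ is r₀-liftable. Here r₀ depends only on the finitely many links Λ, hence only on ℬ.

**Step 3: removing a cut.** We claim that Lemma 5.3 applies to each of the pairs

$$(\mathsf e_j\mathsf f_j,\ \ \mathsf f_j\mathsf e_{j-1})\qquad\text{and}\qquad(\mathsf e_i\mathsf s_i,\ \ \mathsf s_i), \tag{5}$$

with I×O included. For the first pair, absorbing collars identifies both ambient manifolds with $X=W_+^P\cup_{P_0}W_-^P$. For the second, (W1) identifies both with $X=W_-^P$. In each case ∂X is connected and the two boundary links agree.

The boundary ∂X has the homology of the double of P₀. Thus

$$H_1(\partial X)\cong H_1(P_0)\oplus H_1(P_0,\partial P_0).$$

The first component of the class of the boundary link vanishes because the link bounds in X. The second is detected by the algebraic intersections with the tori ∂Zᵢ, so it also vanishes.

In each pair, the two skeleta are the same ribbon forest, with some legs prolonged by cores of strips. By Step 1, paths between corresponding boundary leaves have homotopic images under q. By (W2), q: X → P₀ is an isomorphism on π₁. So the forests are homotopic relative to ∂X. They are therefore isotopic, since X has dimension four. This proves the claim.

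Fix i < j < k. For i ≤ m ≤ j, let $F^{(m)}$ be obtained from $G_{ik}$ by inserting 𝖾ₘ at the slice κₘ. By (W1) it is again a cobordism in I×S³, and $F^{(j)}=G_{jk}G_{ij}$. The insertion lowers the Euler characteristic by an even integer 2hₘ, bounded in terms of ℬ.

Only finitely many pairs (5) occur. So Lemma 5.3 gives a single d, depending only on ℬ, such that

$$V^{d-h_j}G_{jk}G_{ij}\simeq V^{d-h_{j-1}}F^{(j-1)}\simeq\cdots\simeq V^{d-h_i}F^{(i)}\simeq V^dG_{ik}. \tag{6}$$

The exponents do not accumulate along this chain, because each intermediate word contains only one inserted 𝖾ₘ.

By (6) and Lemma 5.1, if $G_{ij}$ and $G_{jk}$ are r-liftable, then $G_{ik}$ is (r+d)-liftable. Repeated bisection shows that G is (r₀ + d⌈log₂ ℓ⌉)-liftable. ∎

## 7. Unwrapping the flat pieces

Recall that Y = S¹×B, with either orientation.

**Lemma 7.1.** *Let G ⊂ Y ∖ int B⁴ be a surface with boundary L, regarded as an incoming link. Let β ∈ H₂(Y) be its class. For m ≥ 1 put μ = 6m⁴. There is a cobordism in I×S³ from the split union of μ copies of L to a knot J, with Euler characteristic μχ(G) + O(m³), such that*

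$$2\varphi_\theta(J)=(1-\theta)\,\mu\,\beta\cdot\beta+O(m^2)\qquad(0\le\theta\le\tfrac12).$$

*It is the union of two parts. One is a subsurface of a covering space of G, with at most μ points over a generic point of G. The other is a connected surface containing J, attached along all boundary circles of the first part other than the copies of L.*

*Proof.* Pull back to T⁴ = ℝ⁴/ℤ⁴. In a suitable oriented integral basis, the pullback of β is a·e₁∧e₂ + b·e₃∧e₄, with 2ab = 6β·β. Isotope the six deleted balls into the open unit cube.

Represent the same class by a standard surface: take |a| and |b| parallel coordinate tori, and resolve their double points inside the open cube. Fill in the pullback of G within the six balls. The two closed surfaces are homologous, so they cobound a 3-manifold in I×T⁴, namely the zero set of a generic homotopy between sections of a line bundle. Make everything transverse to the faces of the unit cube, in all dimensions.

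Now lift to ℝ⁴. The box [0,m]⁴ contains μ deleted balls. The part of the lift of G in the box has Euler characteristic μχ(G) + O(m³). Join the balls by tubes missing this surface. This exhibits it as a cobordism from μ split copies of L to a link in ∂[0,m]⁴.

Restricting the lifted 3-manifold to I×∂[0,m]⁴ gives a further cobordism with O(m³) cells. It ends at the boundary link H of the standard surface. The link H consists of s = |a|m² untwisted parallel copies of one component of a Hopf link and t = |b|m² copies of the other. The Hopf link has the sign of ab.

Use O(m²) bands to turn H into a knot J, and O(m³) tubes to make the added cobordism connected. If ab = 0, take J to be the unknot.

By mirror symmetry it remains to treat ab > 0. The link T(s+t, s+t) is obtained from H by inserting a full twist in each family of parallel strands. Splitting off these twists takes s+t bands. So T(s+t, s+t+1) and J # T(s,s+1) # T(t,t+1) are cobordant with genus O(m²). By (4),

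$$\varphi_\theta(J)=\tfrac12(1-\theta)\big((s+t)^2-s^2-t^2\big)+O(m^2)=(1-\theta)st+O(m^2).$$

Finally, 2st = μβ·β. ∎

## 8. Proof of Theorem 4.1

Relabel the summands, and choose Π, so that aₙbₙ < 0. Let Σ realize x(α). Since N is aspherical, we may discard sphere components, so that x(α) = −χ(Σ). Isotope Σ to miss S¹×D∞, to be transverse to each S¹×∂Zᵢ, and to be a product near a slice pt×N. Let K be the link in that slice.

**Step 1: a long surface in S¹×N₀.** Choose a link Cᵢ in each punctured summand B of N₀ so that ⋃Cᵢ is homologous to q(K). By (W2), there are cobordisms from ⋃Cᵢ to K in W₋, and from K to ⋃Cᵢ in W₊. Fix them, in general position.

Between them insert ℓ copies of Σ cut open along K. By (W1), this gives a surface in I×N₀. Gluing its ends gives a closed surface $\Sigma_\ell\subset S^1\times N_0$ with

$$\chi(\Sigma_\ell)=\ell\chi(\Sigma)+O(1),\qquad [\Sigma_\ell]=\sum_i\big((\ell a_i+O(1))[T_i]+b_iv_i\big).$$

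Here and below, O(1) is uniform in ℓ. The surface $\Sigma_\ell$ has O(1) sphere components, since any component missing the two fixed cobordisms is a copy of a component of Σ.

**Step 2: separating the summands.** Cut $\Sigma_\ell$ along the hypersurfaces S¹×∂Zᵢ. This gives a central piece G ⊂ I×P₀ with boundary links Lᵢ, and a piece Gᵢ over each Zᵢ#B.

To describe Gᵢ, take the surface in I×N₀ from Step 1 and extend it by products to ℝ×N₀. Insert a long collar inside each ∂Zᵢ, over which the surface is the product of Lᵢ with an interval. Shift time by −y at depth y in the left collars, and by +y in the right collar. Use constant shifts beyond the collars, and no shift on P₀.

The resulting movie has three phases:

1. For each i < n, a cobordism in Zᵢ#B runs from Cᵢ to Cᵢ ⊔ Lᵢ.
2. The cobordism associated to G in Section 6 runs from L₁ ⊔ … ⊔ Lₙ₋₁ to Lₙ.
3. A cobordism in Zₙ#B runs from Cₙ ⊔ Lₙ to Cₙ.

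Regard Zᵢ#B as a subset of S³#B = B. Then Lᵢ lies in a 3-ball disjoint from Cᵢ. Close up the i-th cobordism by the product over the complement of this ball. This realizes Gᵢ as a surface in Y ∖ int B⁴ with boundary Lᵢ, outgoing for i < n and incoming for i = n.

The class βᵢ of Gᵢ is the i-th summand of $[\Sigma_\ell]$. Indeed, it is determined by [Cᵢ] and by the integral of a closed 2-form on B supported away from the ball, and neither has changed. Hence

$$\beta_i\cdot\beta_i=2\ell a_ib_i+O(1),\qquad \chi(\Sigma_\ell)=\chi(G)+\sum_i\chi(G_i). \tag{7}$$

**Step 3: a knot cobordism.** Fix ℓ. Apply Lemma 7.1 to each Gᵢ with the same large m, turning the cobordism around when i < n. We obtain:

- a cobordism on the left of Π, from a knot K₀ to μ split copies of each of L₁, …, Lₙ₋₁;
- a cobordism on the right of Π, from μ split copies of Lₙ to a knot K₁.

Here K₀ is the connected sum of the mirror reverses of the first n−1 knots given by the lemma. So

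$$-2\tau(K_0)=\mu\sum_{i<n}\beta_i\cdot\beta_i+o(\mu),\qquad 2\varphi_\theta(K_1)=(1-\theta)\,\mu\,\beta_n\cdot\beta_n+o(\mu), \tag{8}$$

where o(μ) refers to m → ∞ with ℓ fixed.

Between these two cobordisms, run the cobordism of G a total of μ times, once for each set of copies. The copies not in use are spectators, and we move copies into position by isotopies missing Π. Also split a small unknot off K₀, carry it across Π, and band it to K₁. This puts K₀ and K₁ in the same component. Discard all other components, and call the result 𝒮.

The discarded components are closed. They miss the connected surfaces added in Lemma 7.1, so they cover components of $\Sigma_\ell$, with total degree at most μ over each. At most μ·O(1) of them are spheres. Discarding any other component does not increase −χ. By (7), the genus g of 𝒮 therefore satisfies

$$2g\le\mu\big(\ell\,x(\alpha)+O(1)\big)+o(\mu). \tag{9}$$

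**Step 4: the decoration.** The surface G is assembled from three fixed pieces: the parts over P₀ of the two end cobordisms, and the part over P of one period of Σ. Triangulate these pieces compatibly, once and for all, with their end and side tangles as subcomplexes. Extend the resulting triangulations over 𝒮, ignoring the product annuli traced by spectators and isotopies. Use a fixed subdivision of the small unknot.

Choose a spanning tree of the dual graph. For each interior edge that the tree does not cross, add a short branch crossing it from an adjacent triangle. Add one branch to K₀ and one to K₁. Let the w-region be a thin neighbourhood of this tree. It is a disc meeting each of K₀ and K₁ in one arc.

Each triangle carries one of finitely many patterns, and each fixed piece has finitely many unions of components. So what remains of each copy of G is a word in a finite set of blocks ℬ that is independent of both ℓ and m.

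By Proposition 6.1 and Lemma 5.1, 𝒮 is r-liftable for some r with 1 ≤ r ≤ C(1 + log ℓ). Here C is independent of ℓ and m, and r may be chosen independently of m.

**Step 5: the inequality.** Put θ = 1/(r+1). Lemma 5.2 gives $2g\ge2\varphi_\theta(K_1)-2\tau(K_0)$. Substitute (7), (8) and (9), divide by μ, and let m → ∞. We get

$$\ell\big(x(\alpha)-\alpha\cdot\alpha\big)+O(1)\ \ge\ \frac{2\ell\,|a_nb_n|}{1+C(1+\log\ell)} .$$

The right side tends to infinity with ℓ. Hence x(α) > α·α. This proves Theorem 4.1, and with it Theorem A. ∎
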